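# A short proof of the limit theorems for random unlabelled enriched trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stufler's limit theorems for random unlabelled weighted enriched trees: convergence in total variation within distance $o(\sqrt n)$ of the root and of a uniform vertex, the Brownian scaling limit of the associated metric spaces, and the tail bound for their diameter. The local limits follow from one-sided estimates in a grafting identity. The global results rest on one exponential moment computation, which compares distances with the depth-first walk. We need no local limit theorem for random walks, and we quote no scaling limit or height bound for conditioned trees.

## 1. Introduction

A large random graph can be examined at two scales. Local limits describe what is seen from the root or from a typical vertex, and scaling limits describe the whole graph as a metric space. For tree-like models, the prototypes are Kesten's infinite tree [14] and Aldous' continuum random tree [5].

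Both questions become harder when objects are counted up to isomorphism, because the subtrees at a vertex are then no longer independent. Scaling limits of unordered unlabelled trees were found by Marckert and Miermont [16], Haas and Miermont [12], and Panagiotou and Stufler [18]. Stufler [19] treated the much larger family of unlabelled weighted *enriched trees*, a notion due to Labelle [15], which includes rooted graphs from subcritical classes. His main result consists of two local limits, a scaling limit and a diameter bound [19, Theorems 6.5, 6.8, 6.9 and 6.10].

The proof in [19] equips the tree with a random automorphism and studies the subtree of fixed points. It obtains a local limit theorem for the size of this subtree from a bivariate one, after an analysis of the underlying lattice. Both local limits then require second moment estimates and a summation over that size. The global results invoke Aldous' theorem and the height bound of Addario-Berry, Devroye and Janson [3], and then compare two metrics. A later approach, developed for multitype trees [2], views the corresponding subtree as a mixture of trees with prescribed degrees. It invokes the scaling limit of Broutin and Marckert [10] and height bounds for such trees.

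Here we prove all four statements without these steps. We retain the subtree of fixed points, which comes from [18, 19] and the samplers of [9], and the classical $n^{-3/2}$ counting estimate. The rest consists of three observations.

1. Convergence in total variation needs only a lower bound on point probabilities. Grafting one tree into another expresses the relevant likelihood ratios exactly, and they are asymptotically at least one. The one unknown sequence that appears is identified by counting leaves.
2. The distance to the root, minus a multiple of the depth-first walk, is a centred branching random walk. A single exponential moment bounds it at all vertices at once. We therefore pass directly from the walk to the metric space, and never study the graph metric of the fixed points.
3. When the walk first reaches a high level, many independent trees remain to be explored, and their total size is unlikely to be small. This gives the diameter bound.

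Several of the ideas have precedents for Galton–Watson trees. The comparison of heights with the depth-first walk is due to Marckert and Mokkadem [17], and its use for tail bounds to [3]. Our proof that the walk converges follows [10], with the conditioning on degrees also used in [2]. Grafting identities underlie the work of Aldous [4] and of Abraham and Delmas [1]. Total variation approximations up to height $o(\sqrt n)$ appear in [13, 21] and, for a tree cut at one vertex, in [7, Appendix A.5]. Our contribution is the resulting short argument in the unlabelled setting.

### Plan of the paper

Section 2 fixes notation, and Section 3 lists the classical results that we quote. Section 4 defines the model and states the theorems and lemmas. Section 5 contains their proofs.

## 2. Preliminaries

### 2.1. Notation

We write $[k]=\{1,\dots,k\}$. The letters $C,c$ denote positive constants that may change from line to line. They depend only on the model and on a parameter $\epsilon$ when one is present. A random variable $X$ *has exponential moments* if $\mathbb E e^{\theta|X|}<\infty$ for some $\theta>0$.

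On a countable space, $d_{\rm TV}(X,X')=\sum_x(\mathbb P(X'=x)-\mathbb P(X=x))^+$. Hence
$$
\mathbb P(X=x)\ge(1-\epsilon)\mathbb P(X'=x)\ \text{ for all }x\in B
\quad\Longrightarrow\quad
d_{\rm TV}(X,X')\le\epsilon+\mathbb P(X'\notin B).\tag{2.1}
$$

### 2.2. Gromov–Hausdorff convergence

The distance $d_{\rm GH}$ between two pointed compact metric spaces is half the infimum of the distortions of correspondences that match the roots. A continuous or step function $f:[0,1]\to[0,\infty)$ defines a pseudometric
$$
d_f(s,t)=f(s)+f(t)-2\inf_{[s,t]}f,\qquad s\le t.
$$
Let $T_f$ be the quotient space, pointed at $0$. Matching equal times gives
$$
d_{\rm GH}(T_f,T_g)\le2\|f-g\|_\infty.\tag{2.2}
$$
The continuum random tree is $T_{\mathsf e}$, where $\mathsf e$ is a Brownian excursion of duration one. Paths converge in the Skorokhod sense. Our limit paths are continuous, so this amounts to uniform convergence under a suitable coupling.

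### 2.3. Weighted species

A *weighted species* $\mathcal R$ provides a finite set $\mathcal R[U]$ of structures on each finite set $U$, a functorial rule for relabelling them along bijections, and a weight $\kappa(R)\ge0$ that is invariant under relabelling. The size of $R\in\mathcal R[U]$ is $|R|=|U|$, and $\operatorname{Aut}(R)$ is the group of permutations of $U$ that preserve $R$. We write $\mathcal R[k]$ when $U=[k]$, and $\tau_i$ for the number of $i$-cycles of a permutation $\tau$.

## 3. Probabilistic and combinatorial tools

Apart from elementary facts about martingales and branching processes, we quote only the following results. The first and last are also used in [19].

**Lemma 3.1 (Coefficient asymptotics [6, Theorem 28]).** *Let $A(z)$ and $E(z,u)$ be power series with non-negative coefficients and zero constant terms, such that $A(z)=E(z,A(z))$. Suppose that $E$ depends on $z$ and is nonlinear in $u$. Suppose that $A$ has radius of convergence $\rho\in(0,\infty)$, that $A(\rho)<\infty$, and that $E(\rho+\epsilon,A(\rho)+\epsilon)<\infty$ for some $\epsilon>0$. If $[z]A>0$ and $d=\gcd\{n-1:[z^n]A>0\}$, then $[z^n]A\sim c\rho^{-n}n^{-3/2}$ along $n\equiv1\pmod d$, for some $c>0$.*

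**Lemma 3.2 (Sampling without replacement [8, Theorem 24.1]).** *For each $n$, take $N_n$ real numbers with sum $0$ and sum of squares $1$, and suppose that their largest absolute value tends to $0$. Put them in uniform random order. Then the sum of the first $\lfloor N_ns\rfloor$ terms, as a process in $s\in[0,1]$, converges in distribution to a Brownian bridge.*

**Lemma 3.3 (Vervaat [22]).** *A Brownian bridge $\mathsf b$ almost surely attains its minimum at a unique time $s_0$, and $(\mathsf b(s_0+s\bmod1)-\mathsf b(s_0))_{0\le s\le1}$ is distributed as $\mathsf e$.*

**Lemma 3.4 (The cycle lemma [11]).** *Consider $N$ integers, each at least $-1$, with sum $-1$. Exactly one of the $N$ cyclic shifts of this sequence has all its proper partial sums non-negative. It begins just after the first minimum of the partial sums.*

## 4. Random unlabelled weighted enriched trees

*Index of notation.*

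| Symbol | Meaning |
|---|---|
| $\xi,\ m$ | number of fixed children and mass of a decoration |
| $\sigma^2,\ \mu$ | $\operatorname{Var}\xi$ and $\mathbb Em$ |
| $\mathcal T,\ \mathcal T_n$ | the decorated tree, and its version conditioned on mass $n$ |
| $p_n$ | probability that $\mathcal T$ has mass $n$ |
| $N,\ W$ | number of fixpoints and depth-first walk |
| $\mathcal C_k$ | random context of height $k$ |
| $\mathsf Y_n$ | the patched metric space |

### 4.1. Random weighted $\mathcal R$-enriched trees

An *$\mathcal R$-enriched tree* is a finite rooted tree with an $\mathcal R$-structure on the set of children of each vertex. Its weight $\omega$ is the product of the weights of these structures. An *unlabelled* enriched tree $t$ is an isomorphism class, and $|t|$ is its number of vertices. We study the unlabelled enriched tree $\mathsf A_n$ with $n$ vertices, drawn with probability proportional to its weight. Throughout, $n$ ranges over the sizes for which a tree of positive weight exists.

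We assume that some structure of size $0$, and some structure of size at least $2$, have positive weight. Let $d$ be the greatest common divisor of the sizes of the structures of positive weight. Put
$$
A_i(z)=\sum_t\omega(t)^iz^{|t|},\qquad A=A_1.
$$
Let $\rho$ be the radius of convergence of $A$, put $a=A(\rho)$, and define
$$
E(z,u)=z\sum_{k\ge0}\frac1{k!}\sum_{R\in\mathcal R[k]}\ \sum_{\tau\in\operatorname{Aut}(R)}\kappa(R)\,u^{\tau_1}\prod_{i\ge2}A_i(z^i)^{\tau_i}.\tag{4.1}
$$
All results below are under the hypothesis
$$
\rho>0\qquad\text{and}\qquad E(\rho+\epsilon,a+\epsilon)<\infty\ \text{ for some }\epsilon>0.\tag{H}
$$

### 4.2. Local convergence

#### 4.2.1. A coupling with a decorated Galton–Watson tree

A *decoration* $g$ consists of a structure $R\in\mathcal R[k]$ for some $k$, an automorphism $\tau$ of $R$, and an unlabelled enriched tree $t_i$ for each $i$ with $\tau(i)\ne i$, subject to $t_{\tau(i)}=t_i$. Set
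$$
\xi(g)=\tau_1,\qquad m(g)=1+\sum_{\tau(i)\ne i}|t_i|,\qquad
\pi(g)=\frac{\kappa(R)}{k!}\,\rho^{m(g)}a^{\xi(g)-1}\prod_{\tau(i)\ne i}\omega(t_i).
$$
We discard decorations with $\pi(g)=0$.

A *decorated tree* is a plane tree in which each vertex carries a decoration $g$ and has $\xi(g)$ children. We call its vertices *fixpoints*. It *assembles* into an enriched tree as follows. At each fixpoint $v$ we place the structure $R$, identify the children of $v$ in order with the fixed points of $\tau$, and attach $t_i$ at each remaining label $i$.

The *cluster* of $v$ consists of $v$ and the vertices of these trees $t_i$, so it has $m(g)$ points. The clusters partition the assembled tree. The *mass* $|\mathbf t|$ of a decorated tree $\mathbf t$ is the sum of its cluster sizes.

Let $\mathcal T$ be the Galton–Watson tree whose decorations are independent with law $\pi$. We write $G$ for a decoration with this law, $\xi=\xi(G)$ and $m=m(G)$.

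**Lemma 4.1 (The coupling).**

1. *The numbers $\rho$ and $a$ are finite, and $\pi$ is a probability law. The tree $\mathcal T$ is almost surely finite and assembles into $t$ with probability $\omega(t)\rho^{|t|}/a$.*
2. *The probability $p_n=\mathbb P(|\mathcal T|=n)$ vanishes unless $n\equiv1\pmod d$. Along this residue class, $p_n\sim c_0n^{-3/2}$ for some $c_0>0$.*
3. *Both $\xi$ and $m$ have exponential moments, $\mathbb E\xi=1$, and $\sigma^2:=\operatorname{Var}\xi>0$.*

Put $\mu=\mathbb Em$ and $\mathbb P_n=\mathbb P(\,\cdot\mid|\mathcal T|=n)$. Let $\mathcal T_n$ have the law of $\mathcal T$ under $\mathbb P_n$. By part (1), it assembles into $\mathsf A_n$.

**Lemma 4.2 (Law of large numbers).** *Let $G_v$ be the decoration of a fixpoint $v$. If $\mathbb E\phi(G)^4<\infty$, then $n^{-1}\sum_v\phi(G_v)\to\mathbb E\phi(G)/\mu$ in $\mathbb P_n$-probability.*

#### 4.2.2. Local convergence around the fixed root

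A *context* $\mathbf c$ is a finite decorated tree in which one leaf, the *hole*, has no decoration and no mass. The height of a context means the height of its hole. We write $\mathbf c\circ\mathbf t$ for the result of placing the root of $\mathbf t$ in the hole.

Since $\mathbb E\xi=1$, the formula
$$
\mathbb P\big((\hat G,I)=(g,i)\big)=\pi(g),\qquad 1\le i\le\xi(g),
$$
defines a probability law. A *spine step* is a fixpoint decorated by $\hat G$ whose $I$th child is a hole. Its other children are the roots of independent copies of $\mathcal T$. Composing $k$ independent steps gives a random context $\mathcal C_k$, and composing infinitely many gives a tree $\mathcal T^{(\infty)}$.

The *trimmed tree* $\mathbf t^{\langle k\rangle}$ retains the fixpoints of height at most $k$ and the decorations of those of height less than $k$.

**Theorem 4.3 (Local limit at the root).** *If $k_n=o(\sqrt n)$, then*
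$$
d_{\rm TV}\big(\mathcal T_n^{\langle k_n\rangle},(\mathcal T^{(\infty)})^{\langle k_n\rangle}\big)\to0.
$$

#### 4.2.3. Local convergence around a random root

Choose $v^*$ uniformly among the $n$ vertices of $\mathsf A_n$, and take the fixpoint whose cluster contains it. Let $\mathsf H^n_k$ be the decorated subtree of $\mathcal T_n$ rooted at the $k$th ancestor of this fixpoint, with $v^*$ marked. If that ancestor does not exist, $\mathsf H_k^n$ is a cemetery symbol.

Let $\bar{\mathcal T}$ be generated like $\mathcal T$, except that its root has decoration $g$ with probability $m(g)\pi(g)/\mu$. Mark a uniform point of its root cluster. Put $\hat{\mathsf H}_k=\mathcal C_k\circ\bar{\mathcal T}$, with independent factors. These are the successive fringe subtrees of the infinite tree obtained by adding spine steps above $\bar{\mathcal T}$.

**Theorem 4.4 (Local limit at a uniform vertex).** *If $k_n=o(\sqrt n)$, then*
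$$
d_{\rm TV}(\mathsf H^n_{k_n},\hat{\mathsf H}_{k_n})\to0.
$$

The marked tree $\mathsf H_k^n$ determines $\mathsf H_0^n,\dots,\mathsf H_k^n$, so the theorem covers this whole sequence.

The decorations of [19] also record a plane order and symmetries inside the trees $t_i$. Given our decorations, these data are independent from one fixpoint to another, and they change neither $\xi$ nor $m$. The proofs of Theorems 4.3 and 4.4 apply word for word with these data included.

### 4.3. Scaling limits of metric spaces based on enriched trees

Suppose that each $R\in\mathcal R[U]$ comes with a random metric $\delta_R$ on $U\cup\{*\}$. We make two assumptions.

* The law of $\delta_R$ is compatible with relabelling.
* There is a variable $\chi\ge0$ with exponential moments such that the diameter of $\delta_R$ is stochastically dominated by a sum of $|R|$ independent copies of $\chi$.

At each vertex $u$ of $\mathsf A_n$, take an independent copy of the metric belonging to its structure, and identify $*$ with $u$. Join each pair of points of this local space by an edge whose length is their distance. Let $\mathsf Y_n$ be the vertex set of $\mathsf A_n$ with the resulting shortest-path metric $d_{\mathsf Y}$, pointed at the root.

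The same construction applies to the unconditioned tree $\mathcal T$. Let $o$ be its root and $o_1,\dots,o_\xi$ the fixpoints that are children of $o$. Set
$$
b=\mathbb E\sum_{i=1}^{\xi}d_{\mathsf Y}(o,o_i),\qquad\gamma=\frac{2b}{\sigma^2}.
$$

**Theorem 4.5 (Scaling limit).** *We have $0<b<\infty$, and in the pointed Gromov–Hausdorff sense*
$$
\Big(\mathsf Y_n,\ \frac{\sigma\sqrt\mu}{2b\sqrt n}\,d_{\mathsf Y}\Big)\xrightarrow{\ d\ }T_{\mathsf e}.
$$

**Theorem 4.6 (Tail bound for the diameter).** *For all $n$ and all $x\ge0$,*
$$
\mathbb P(\operatorname{diam}\mathsf Y_n\ge x)\le C\big(e^{-cx^2/n}+e^{-cx}\big).
$$
*If $\chi$ is bounded, the second term may be omitted.*

Both theorems reduce to statements about one walk. List the fixpoints of $\mathcal T$ in depth-first order as $v_0,\dots,v_{N-1}$. We may take their decorations to be the first $N$ terms of an independent sequence $G_0,G_1,\dots$ with law $\pi$, where
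$$
W_j=\sum_{i<j}(\xi(G_i)-1),\qquad N=\min\{j:W_j=-1\}.
$$
Write $W(v_j)=W_j$ and $W^*=\max_{j<N}W_j$. Thus $W(o)=0$, and the $i$th child of a fixpoint $v$ has value $W(v)+\xi(G_v)-i$. Let $w(s)=W_{\lfloor Ns\rfloor}$ for $0\le s<1$, and $w(1)=0$.

For a fixpoint $v$, put $h(v)=d_{\mathsf Y}(o,v)$. Let $D(v)$ be the diameter of the union of its cluster and its children. For $\epsilon>0$, define
$$
\Delta_\epsilon=\max_v\ \max\big\{\,|h(v)-\gamma W(v)|-\epsilon W(v),\ D(v),\ \xi(G_v)\,\big\}.
$$

**Lemma 4.7 (Distances follow the walk).** *We have $0<b<\infty$. For each $\epsilon>0$, all $n$ and all $x\ge0$,*
$$
\mathbb P_n(\Delta_\epsilon\ge x)\le Cn^{5/2}e^{-cx}.
$$

**Lemma 4.8 (The conditioned walk).**

1. *Under $\mathbb P_n$, the path $n^{-1/2}w$ converges in distribution to $\sigma\mu^{-1/2}\mathsf e$.*
2. *For all $n$ and all $y\ge0$, we have $\mathbb P_n(W^*\ge y)\le Ce^{-cy^2/n}$.*

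### 4.4. Remarks on the hypotheses and applications

We read the statements of [19] with two corrections. First, the exponential moments of $\chi$ are used in its proofs but omitted from its list of assumptions.

Second, its arXiv text prints $A(z^i)$ where (4.1) has $A_i(z^i)$. These agree for weights in $\{0,1\}$. For general weights, the identity $A=E(z,A)$ used there requires $A_i$, and this is the form adopted in the sequel [20].

The second correction is necessary. Allow one structure of each of the sizes $0$ and $2\le k_1<k_2<\cdots$, with weights $1$ and $2^{-j-3}$ respectively. Induction on the height gives $A(1)\le5/4$ for any choice of the $k_j$. If they grow fast enough, then $\rho=1$ and $\mathsf A_{k_j+1}$ is a star with probability tending to one. Doubling all weights leaves $\mathsf A_n$ unchanged and makes $\rho=1/2$, after which the printed condition holds.

Rooted connected graphs with weights on their blocks are enriched trees, the structure at a vertex being the set of blocks below it. Their neighbourhoods of radius $k$, in graph distance or block distance, are determined by $\mathcal T_n^{\langle k\rangle}$ or by $\mathsf H_k^n$. First-passage percolation with positive edge weights having exponential moments fits Section 4.3, since each local graph has a spanning tree with $|R|$ edges. The four theorems therefore apply to these graphs and to degree-weighted Pólya trees. We do not revisit the additional arguments for $k$-trees in [19].

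## 5. Proofs of the main results

### 5.1. Proofs of the local limits

**Proof of Lemma 4.1.** An unlabelled enriched tree $t$ whose root has $k$ children is an orbit of the symmetric group acting on tuples $(R,t_1,\dots,t_k)$. By the orbit–stabiliser theorem, exactly $k!$ pairs consist of a tuple in this orbit and a permutation $\tau$ fixing it. Fixing the tuple means that $\tau\in\operatorname{Aut}(R)$ and $t_{\tau(i)}=t_i$ for all $i$. Summing over these pairs gives
$$
\omega(t)=\sum\frac{\kappa(R)}{k!}\prod_{i=1}^k\omega(t_i).\tag{5.1}
$$
Multiply by $z^{|t|}$ and sum over $t$. Each $i$-cycle contributes $A_i(z^i)$, so $A(z)=E(z,A(z))$.

In particular, $A(x)\ge cx+cxA(x)^k$ for some $k\ge2$ and all $0<x<\rho$. Hence $A(x)\ge cx$ and $cxA(x)^{k-1}\le1$, which forces $\rho,a<\infty$. Monotone convergence gives $a=E(\rho,a)$. Since
$$
\sum_g\pi(g)z^{m(g)}u^{\xi(g)}=E(\rho z,au)/a,
$$
$\pi$ is a probability law. By (H), both $m$ and $\xi$ have exponential moments.

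By induction on $|t|$, the probability that $\mathcal T$ assembles into $t$ is
$$
\sum\pi(g)\prod_{\tau(i)=i}\frac{\omega(t_i)\rho^{|t_i|}}a=\frac{\omega(t)\rho^{|t|}}a.
$$
The sum runs over the pairs in (5.1), and $g$ is the decoration each pair determines. These probabilities add up to one, which proves (1).

For a tree of positive weight, $|t|-1$ is the sum of the outdegrees and is therefore divisible by $d$. Each structure of size $k$ and positive weight gives a star of size $k+1$ and positive weight. Thus Lemma 3.1 applies with this $d$ and proves (2).

As $\mathcal T$ is finite, $\mathbb E\xi\le1$. Strict inequality would give $\mathbb E|\mathcal T|=\mu/(1-\mathbb E\xi)<\infty$, contradicting (2). Finally, $\mathbb P(\xi=0)>0$ and $\mathbb E\xi=1$ imply $\sigma>0$. ∎

We will repeatedly use that $N\le n$ on $\{|\mathcal T|=n\}$ and that, for every event $B$,
$$
\mathbb P_n(B)\le Cn^{3/2}\,\mathbb P(B,\ |\mathcal T|=n).\tag{5.2}
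$$

**Proof of Lemma 4.2.** The variable $\psi(G)=\phi(G)-m(G)\,\mathbb E\phi(G)/\mu$ is centred and has a finite fourth moment. Doob's inequality gives
$$
\mathbb P\Big(\max_{l\le n}\Big|\sum_{j<l}\psi(G_j)\Big|\ge\epsilon n\Big)=O(n^{-2}).
$$
On $\{|\mathcal T|=n\}$, the sum with $l=N$ equals $\sum_v\phi(G_v)-n\,\mathbb E\phi(G)/\mu$. Now apply (5.2). ∎

For a context or a finite decorated tree, let $\pi(\cdot)$ be the product of the probabilities of its decorations. Cutting at a fixpoint is a bijection from trees with a marked fixpoint to pairs $(\mathbf c,\mathbf t)$. The definitions give the grafting identity
$$
\mathbb P(\mathcal T=\mathbf c\circ\mathbf t)=\pi(\mathbf c)\pi(\mathbf t),
\qquad\text{and}\qquad
\mathbb P(\mathcal C_k=\mathbf c)=\pi(\mathbf c)\ \text{ if $\mathbf c$ has height $k$}.\tag{5.3}
$$
By Lemma 4.1(2), we have $|\mathbf t|\equiv1$ and $|\mathbf c|\equiv0\pmod d$.

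The same lemma gives $\mathbb E[|\mathcal T|\wedge n]\le C\sqrt n$. Since $x\mapsto x\wedge n$ is subadditive,
$$
\mathbb E[|\mathcal C_k|\wedge n]\le k\big(\mathbb E[\xi m]+C\sqrt n\,\mathbb E[\xi^2]\big).
$$
Consequently,
$$
|\mathcal C_{k_n}|/n\to0\ \text{ in probability whenever }k_n=o(\sqrt n).\tag{5.4}
$$

**Proof of Theorem 4.3.** At most one fixpoint of $\mathcal T_n$ at height $k_n$ has a subtree of mass greater than $n/2$. Let $X_n$ be the context obtained by cutting there, or a cemetery symbol if there is no such fixpoint. For contexts of height $k_n$ with $|\mathbf c|<n/2$, (5.3) gives
$$
\mathbb P(X_n=\mathbf c)=\pi(\mathbf c)\frac{p_{n-|\mathbf c|}}{p_n}\ge(1-o(1))\,\mathbb P(\mathcal C_{k_n}=\mathbf c).
$$
The bound is uniform in $\mathbf c$, because $p_j\sim c_0j^{-3/2}$. By (2.1) and (5.4), $d_{\rm TV}(X_n,\mathcal C_{k_n})\to0$. A context of height $k$ determines the tree trimmed at height $k$, so the theorem follows. ∎

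**Proof of Theorem 4.4.** Let $q_j=\sum_{|\mathbf c|=j}\pi(\mathbf c)$, where the sum includes contexts of all heights. By (5.3), the expected number of fixpoints of $\mathcal T_n$ whose subtree equals $\mathbf t$ is
$$
\pi(\mathbf t)\,q_{n-|\mathbf t|}/p_n.\tag{5.5}
$$

First take $\mathbf t$ to be a single fixpoint whose decoration $g_0$ has $\xi(g_0)=0$ and $m(g_0)=1$. By Lemma 4.2 and bounded convergence, (5.5) is asymptotic to $n\pi(g_0)/\mu$. Therefore
$$
\mu q_{n-1}\sim np_n\sim c_0n^{-1/2}.\tag{5.6}
$$

Now let $\mathbf t$ be arbitrary, and let $y$ be a point in the cluster of a fixpoint at height $k=k_n$. The mass bias in $\bar{\mathcal T}$ cancels against the uniform choice of its mark, so
$$
\mathbb P(\hat{\mathsf H}_k=(\mathbf t,y))=\pi(\mathbf t)/\mu.
$$
Each occurrence of $\mathbf t$ in $\mathcal T_n$ provides exactly one choice of $v^*$ for which $\mathsf H_k^n=(\mathbf t,y)$. Thus (5.5) and (5.6) give, uniformly for $|\mathbf t|\le n/2$,
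$$
\mathbb P(\mathsf H_k^n=(\mathbf t,y))=\frac{\pi(\mathbf t)\,q_{n-|\mathbf t|}}{np_n}\ge(1-o(1))\,\frac{\pi(\mathbf t)}\mu.
$$
The tree $\bar{\mathcal T}$ is almost surely finite. By (5.4), $|\hat{\mathsf H}_{k_n}|\le n/2$ with probability tending to one, and (2.1) completes the proof. ∎

### 5.2. Proofs of the scaling limit and the tail bound

In the patched metric, every path from a descendant of a vertex $u$ to a non-descendant passes through $u$. In particular, distances add along ancestral lines, and each local space is embedded isometrically.

**Proof of Lemma 4.7.** Add to each decoration the local metrics at the points of its cluster. The enlarged decorations are still independent and identically distributed under $\mathbb P$.

The structures in the root cluster have total size $m-1+\xi$, and $D(o)$ is at most the sum of the diameters of their metrics. Hence
$$
\mathbb Ee^{\theta D(o)}\le\mathbb E\big[(\mathbb Ee^{\theta\chi})^{m+\xi}\big]<\infty
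$$
for small $\theta>0$. This gives $b\le\mathbb E[\xi D(o)]<\infty$, and $b>0$ because distinct points have positive distance. A union bound over the first $n$ decorations, together with (5.2), gives the required estimate for $\max_vD(v)$ and $\max_v\xi(G_v)$.

For either choice of sign, put
$$
X(v)=\pm\big(h(v)-\gamma W(v)\big)-\epsilon W(v),\qquad
\Lambda(\theta)=\mathbb E\sum_{i=1}^\xi e^{\theta X(o_i)}.
$$
Since $|X(o_i)|\le D(o)+(\gamma+\epsilon)\xi$, the function $\Lambda$ is finite and differentiable near $0$. We have $\Lambda(0)=1$. Moreover,
$$
\mathbb E\sum_{i=1}^\xi W(o_i)=\mathbb E\binom\xi2=\frac{\sigma^2}2,
$$
so the choice of $\gamma$ gives $\Lambda'(0)=-\epsilon\sigma^2/2<0$. Fix $\theta>0$ with $\Lambda(\theta)<1$.

The increments of $X$ from a fixpoint to its children depend only on its enlarged decoration. The branching property therefore gives
$$
\mathbb P\big(\max_vX(v)\ge x\big)\le e^{-\theta x}\,\mathbb E\sum_ve^{\theta X(v)}
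=e^{-\theta x}\sum_{k\ge0}\Lambda(\theta)^k\le Ce^{-\theta x}.
$$
Apply (5.2) for both signs. ∎

**Proof of Lemma 4.8.** *(1)* Apply Lemma 4.2 to $(\xi-1)^2$ and to $\xi^3$. It shows that, in $\mathbb P_n$-probability,
$$
\frac1n\sum_{j<N}(\xi(G_j)-1)^2\to\frac{\sigma^2}\mu,\qquad
\frac1{\sqrt n}\max_{j<N}\xi(G_j)\to0.\tag{5.7}
$$
Condition further on the multiset of decorations. All orderings that encode a tree have the same mass and the same probability. By Lemma 3.4, we may therefore generate the walk by ordering its increments uniformly and shifting cyclically at the first minimum.

Adding $1/N$ to each increment centres the list. This changes each partial sum by at most $1$, and the sum of squares by $1/N$. Every subsequence has a further subsequence along which (5.7) holds almost surely, and there Lemma 3.2 applies conditionally. Thus the unshifted walk, divided by $\sqrt n$, converges to $\sigma\mu^{-1/2}\mathsf b$. Shifting at the minimum is continuous at every continuous bridge with a unique minimum. Lemma 3.3 now proves (1).

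*(2)* Let $L_1,L_2,\dots$ be independent copies of $|\mathcal T|$, and put $S_r=L_1+\dots+L_r$. We first show that
$$
\mathbb P(S_r=j)\le Cr^{-2}e^{-cr^2/n}\qquad(r\ge2,\ j\le n).\tag{5.8}
$$
We may assume $r\le n$, since otherwise the left side vanishes. Put $M=\max_{i<r}L_i$. One of the $r$ summands is largest, and by symmetry we may take it to be the last. Using $p_l\le Cl^{-3/2}$ and then the Cauchy–Schwarz inequality,
$$
\mathbb P(S_r=j)\le r\,\mathbb P(L_r=j-S_{r-1}\ge M)
\le Cr\,\mathbb E\big[M^{-3/2};\,S_{r-1}\le n\big]
\le Cr\sqrt{\mathbb E[M^{-3}]\,\mathbb P(S_{r-1}\le n)}.
$$

Both factors under the square root are controlled by the bound $\mathbb P(L_1>s)\ge c/\sqrt s$, valid for $s\ge1$. First, this bound gives $\mathbb P(M\le s)\le e^{-cr/\sqrt s}$ for all $s>0$. Thus $r/\sqrt M$ has a uniformly exponential tail, and $\mathbb E[M^{-3}]\le Cr^{-6}$.

Second, it gives a constant $c_1\in(0,1]$ such that, for $0<\lambda\le1$,
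$$
\mathbb Ee^{-\lambda L_1}\le1-(1-e^{-1})\,\mathbb P(L_1>1/\lambda)\le e^{-c_1\sqrt\lambda}.
$$
Taking $\sqrt\lambda=c_1(r-1)/(2n)$ yields
$$
\mathbb P(S_{r-1}\le n)\le e^{\lambda n-c_1(r-1)\sqrt\lambda}=e^{-c_1^2(r-1)^2/(4n)}.
$$
This proves (5.8).

Now let $y\ge\sqrt n$, and let $J$ be the first time at which $W_J\ge y$. Under $\mathbb P$, the process $W_{j\wedge N}+1$ is a non-negative martingale started at $1$. Hence $\mathbb P(J<N)\le1/y$. Given the exploration up to $J$, on this event the unexplored part consists of $W_J+1\ge y+1$ independent copies of $\mathcal T$. For the total mass to be $n$, their mass must take a specified value at most $n$. By (5.2) and (5.8),
$$
\mathbb P_n(W^*\ge y)\le Cn^{3/2}y^{-3}e^{-cy^2/n}\le Ce^{-cy^2/n}.
$$
For $y<\sqrt n$, the claim holds after increasing $C$. ∎

**Proof of Theorem 4.5.** Let $i\le j<N$, and let $u$ be the last common ancestor of $v_i$ and $v_j$. Then
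$$
0\le h(v_i)+h(v_j)-2h(u)-d_{\mathsf Y}(v_i,v_j)\le2D(u),
\qquad
0\le\min_{i\le l\le j}W_l-W(u)\le\xi(G_u).
$$
Indeed, both differences vanish if $u=v_i$. Otherwise, let $u'$ and $u''$ be the children of $u$ leading to $v_i$ and $v_j$. The first difference equals $d_{\mathsf Y}(u,u')+d_{\mathsf Y}(u,u'')-d_{\mathsf Y}(u',u'')$. For the second, all of $v_i,\dots,v_j$ descend from $u$, and $u''$ is among them.

The definition of $\Delta_\epsilon$ now gives
$$
\Big|d_{\mathsf Y}(v_i,v_j)-\gamma\Big(W_i+W_j-2\min_{i\le l\le j}W_l\Big)\Big|\le4\epsilon W^*+(6+2\gamma)\Delta_\epsilon.
$$
Match each point in the cluster of $v_j$ with the point of $T_{\gamma w}$ represented by $j/N$. Every point is within $\Delta_\epsilon$ of the fixpoint of its cluster, so
$$
d_{\rm GH}(\mathsf Y_n,T_{\gamma w})\le2\epsilon W^*+(4+\gamma)\Delta_\epsilon.
$$
Under $\mathbb P_n$, Lemma 4.7 shows that $\Delta_\epsilon/\sqrt n\to0$ in probability, and Lemma 4.8 shows that $W^*/\sqrt n$ is tight. Since $\epsilon$ is arbitrary, $n^{-1/2}d_{\rm GH}(\mathsf Y_n,T_{\gamma w})\to0$ in probability.

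By (2.2) and Lemma 4.8(1), the rescaled space $n^{-1/2}\mathsf Y_n$ converges to $\gamma\sigma\mu^{-1/2}T_{\mathsf e}$. Finally, $\gamma\sigma\mu^{-1/2}=2b/(\sigma\sqrt\mu)$. ∎

**Proof of Theorem 4.6.** Every point of $\mathsf Y_n$ is within $\max_v(h(v)+D(v))$ of the root. Taking $\epsilon=1$ gives
$$
\operatorname{diam}\mathsf Y_n\le2(\gamma+1)W^*+4\Delta_1.
$$
By Lemmas 4.7 and 4.8(2),
$$
\mathbb P(\operatorname{diam}\mathsf Y_n\ge x)\le Ce^{-cx^2/n}+Cn^{5/2}e^{-cx}.
$$
For $x\ge\sqrt n$, the factor $n^{5/2}\le x^5$ is absorbed by decreasing $c$. For $x<\sqrt n$, the asserted bound holds after increasing $C$. If $\chi$ is bounded, then $\operatorname{diam}\mathsf Y_n=O(n)$ deterministically, and in that range of $x$ the second term is absorbed by the first. ∎
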